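\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\overline\Omega}

\begin{document}
\title[Strictly convex quasi-homogeneous affine domains]
{Strictly convex quasi-homogeneous affine domains: an elementary proof of Jo's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Jo proved that a strictly convex domain in $\R^n$ on which the affine automorphism group acts cocompactly is a paraboloid. In this article we give a short proof which needs only linear algebra, convergent subsequences and the first properties of convex sets. It uses no projective geometry, no invariant metric and no differentiability theorem.
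\end{abstract}
\subjclass[2020]{52A20, 57M50}
\keywords{quasi-homogeneous, strictly convex, affine domain, paraboloid}
\maketitle

\section{Introduction}

The universal cover of a compact convex affine manifold splits as $\R^k\times\Omega$, where $\Omega$ is convex and contains no line. The group induced on $\Omega$ by the holonomy need not be discrete, but the images of some compact set under it still cover $\Omega$. Domains with this property are called quasi-homogeneous. Their theory goes back to Benz\'ecri \cite{B} and Vey \cite{V}.

K. Jo proved in \cite[Theorem 5.9]{J} that a strictly convex quasi-homogeneous affine domain is, in suitable affine coordinates, the paraboloid
$$\{x\in\R^n\,|\,x_n>x_1^2+\dots+x_{n-1}^2\}.$$
No regularity of the boundary is assumed. This theorem underlies the low-dimensional classifications in \cite{J,JK} and their applications to the Markus conjecture.

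Jo's proof has three stages. First, the asymptotic cone is shown to be a half line. This rests on Benz\'ecri's theory of projective convex bodies, on a study of singular projective transformations, and on a foliation theorem derived from \cite{V}. Next, the boundary is shown to be homogeneous, by means of a flow which decreases the Hilbert metric and descends to the orbit space. Finally, the almost everywhere twice differentiability of convex functions (or the smoothness of Lie group orbits) gives an osculating ellipsoid, and Benz\'ecri's theory is applied once more.

Related characterizations of the ellipsoid are due to Soci\'e-M\'ethou \cite{SM} and Jo \cite{J2}; see Nikolov and Thomas \cite{NT} for a short argument. They assume second order regularity at a boundary point, so they concern only the third stage. The characterization by Cooper, Long and Tillmann \cite{CLT} starts from a nilpotent group acting simply transitively on the boundary minus a point. Jo also extended the second stage to the extreme points of properly convex quasi-homogeneous affine domains (see \cite[\S3]{JK}).

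In this article we prove Jo's theorem directly in $\R^n$. In section \ref{aut} we take automorphisms $a_k$ and $b_k$ which collapse the domain to two given boundary points $p$ and $q$ at the same rate. A supporting hyperplane shows that $b_ka_k^{-1}$ stays bounded, and a limit of these maps carries $p$ to $q$. In section \ref{SC} we write the boundary as the graph of a function $f$. Rescaling by a contracting automorphism shows that every difference $f(y+b)-f(y)$ is affine in $y$, so that $f$ is quadratic. None of the tools listed in the three stages above is needed.

The plan of passing through the homogeneity of the boundary is Jo's. So is the use of a touching sphere, which is attributed to M. Ghomi in \cite[Lemma 5.3]{J}. Lemma \ref{limit} below is known (compare \cite[\S3]{J}); we prove it by following the images of a small ball, as in Carri\`ere \cite{C}. Rescaling by a contraction is also a familiar device, used for instance by Fried \cite{F}. What we believe to be new is the estimate in Proposition \ref{homo} and the derivative-free argument of Proposition \ref{graph} and Theorem \ref{main}.

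\section{Preliminaries}

By a \emph{convex domain} we mean a nonempty open convex set $\Omega\subsetneq\R^n$, $n\ge1$. It is \emph{strictly convex} if its boundary $\partial\Omega$ in $\R^n$ contains no line segment. Equivalently, the midpoint of any two distinct points of $\cl$ lies in $\Omega$. We write $G=\mathrm{Aut}(\Omega)$ for the group of invertible affine maps $g$ with $g\Omega=\Omega$, and call $\Omega$ \emph{quasi-homogeneous} if $GK=\Omega$ for some compact set $K\subset\Omega$.

Every $p\in\partial\Omega$ has a \emph{supporting form}, that is, a nonzero linear form $\ell$ with $\ell(x-p)\ge0$ for all $x\in\cl$. This inequality is strict on $\Omega$. If $\Omega$ is strictly convex, taking midpoints shows that it is strict on $\cl\setminus\{p\}$.

The \emph{asymptotic cone} of $\Omega$ is
$$C=\{u\in\R^n\,|\,\cl+u\subset\cl\}.$$
It is a closed convex cone, it contains the direction of every half line in $\cl$, and it is nonzero if $\Omega$ is unbounded \cite[Theorems 8.1--8.4]{R}. The linear part of every element of $G$ preserves $C$.

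\begin{lemma}\label{cone}
Let $\Omega$ be a strictly convex domain and $p\in\partial\Omega$. Then
\begin{enumerate}
\item[\rm(i)] $p+u\in\Omega$ for all $u\in C\setminus\{0\}$, and $\cl$ contains no line,
\item[\rm(ii)] there is a constant $c_p$ such that $|u|\le c_p|x-p|$ whenever $u\in C$ and $x-u\in\cl$.
\end{enumerate}
\end{lemma}
{\bf Proof. }
(i) The point $p+u$ is the midpoint of $p$ and $p+2u$. If $\cl$ contained a line with direction $u$, then $p$ would be the midpoint of the points $p\pm u\in\cl$.

(ii) By (i), a supporting form $\ell$ at $p$ is positive on $C\setminus\{0\}$. Since $C$ is a closed cone, we can scale $\ell$ so that $|u|\le\ell(u)$ on $C$. If $x-u\in\cl$, then $|u|\le\ell(u)\le\ell(x-p)$.
$\qquad\square$

\section{$\mathrm{Aut}(\Omega)$ and its action on the boundary}\label{aut}

From now on $\Omega$ is a strictly convex quasi-homogeneous domain, and $K\subset\Omega$ is a compact set with $GK=\Omega$. Boundedness and convergence of affine maps refer to their coefficients.

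\begin{lemma}\label{limit}
Let $g_k\in G$, and let $x_k$ be a sequence in a compact subset of $\Omega$.
\begin{enumerate}
\item[\rm(i)] If the points $g_k(x_k)$ are bounded, then the maps $g_k$ are bounded.
\item[\rm(ii)] If $g_k(x_k)\to p\in\partial\Omega$, then $g_k$ converges to the constant map $p$.
\end{enumerate}
\end{lemma}
{\bf Proof. }
Let $L_k$ be the linear part of $g_k$. Choose $r>0$ so that $\Omega$ contains the closed ball of radius $r$ about each $x_k$. Applying $g_k$, we see that $\Omega$ contains a segment of length $2r\|L_k\|$ with midpoint $g_k(x_k)$. If $L_k$ were unbounded in (i), a subsequence of these segments would converge to a line in $\cl$. If $L_k\not\to0$ in (ii), we would obtain in the limit a nontrivial segment in $\cl$ with midpoint $p$. Both are impossible.
$\qquad\square$

\begin{corollary}\label{contr}
$G$ contains a contraction $\gamma$ whose fixed point lies in $\partial\Omega$, and $C\ne\{0\}$.
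\end{corollary}
{\bf Proof. }
Write a sequence in $\Omega$ tending to a boundary point as $g_k(x_k)$ with $g_k\in G$ and $x_k\in K$. By Lemma \ref{limit} (ii), the linear part of $\gamma=g_k$ has norm less than $1$ when $k$ is large. The fixed point of $\gamma$ is the limit of every forward orbit, so it lies in the closed invariant set $\partial\Omega$. Since $\gamma\Omega=\Omega$, the diameter of $\Omega$ is infinite, and thus $C\neq\{0\}$.
$\qquad\square$

\begin{proposition}\label{homo}
$G$ acts transitively on $\partial\Omega$.
\end{proposition}
{\bf Proof. }
Let $p,q\in\partial\Omega$ and fix $v\in C\setminus\{0\}$. By Lemma \ref{cone} (i) we can write
$$p+v/k=a_k(x_k),\qquad q+v/k=b_k(y_k)\qquad(k=1,2,\dots)$$
with $a_k,b_k\in G$ and $x_k,y_k\in K$. Let $A_k$ and $B_k$ be the linear parts of $a_k$ and $b_k$, and put $u_k=A_k^{-1}v/k\in C$.

We apply Lemma \ref{cone} (ii) twice. First, $x_k-u_k=a_k^{-1}(p)\in\cl$, so the vectors $u_k$ are bounded. Hence there is an $\varepsilon>0$ with $y_k-\varepsilon u_k\in\Omega$ for all $k$. Applying $b_k$ gives $q+v/k-\varepsilon B_ku_k\in\Omega$, where $B_ku_k\in C$, and therefore
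$$\varepsilon|B_ku_k|\le c_q|v|/k.$$

Now let $h_k=b_ka_k^{-1}$. By Lemma \ref{limit} (ii), $b_k$ converges to the constant map $q$, so
$$h_k(p)=b_k(x_k-u_k)\to q.$$
Consequently the points
$$h_k(p+v)=h_k(p)+kB_ku_k$$
are bounded. Since $p+v\in\Omega$, the maps $h_k$ are bounded by Lemma \ref{limit} (i). Exchanging the roles of $p$ and $q$ shows that the maps $h_k^{-1}=a_kb_k^{-1}$ are bounded too. Thus a subsequence of $h_k$ converges to an invertible affine map $h$, and both $h$ and $h^{-1}$ send $\cl$ into itself. As $\Omega$ is the interior of $\cl$, we have $h\in G$, and $h(p)=q$.
$\qquad\square$

\section{Strictly convex quasi-homogeneous affine domains}\label{SC}

Three steps remain.
\begin{enumerate}
\item[\rm(I)] The boundary leaves each supporting hyperplane at a quadratic rate.
\item[\rm(II)] The boundary is the graph of a function $f$ which is a limit of its own rescalings $s^2f(y/s)$ with $s\to0$.
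\item[\rm(III)] The function $f$ is a quadratic form.
\end{enumerate}

\begin{lemma}\label{touch}
Every $p\in\partial\Omega$ has the following two properties.
\begin{enumerate}
\item[\rm(i)] The supporting form $\ell$ at $p$ is unique up to a positive factor, and there is $c>0$ with $\ell(x-p)\le c|x-p|^2$ for all $x\in\partial\Omega$.
\item[\rm(ii)] There are a supporting form $\ell$ at $p$ and $c>0$ with $|x-p|^2\le c\,\ell(x-p)$ for all $x\in\cl$ near $p$.
\end{enumerate}
\end{lemma}
{\bf Proof. }
Both properties are preserved by $G$, because invertible affine maps are bi-Lipschitz. By Proposition \ref{homo} it is enough to find one point satisfying (i) and one point satisfying (ii).

(i) Take $a\in\Omega$ and a boundary point $p$ nearest to $a$. The open ball of radius $|p-a|$ about $a$ lies in $\Omega$, so up to a factor the only supporting form at $p$ is $\ell=\langle a-p,\cdot\,\rangle$. For $x\in\partial\Omega$, the inequality $|x-a|^2\ge|p-a|^2$ reads $2\ell(x-p)\le|x-p|^2$.

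(ii) Put the origin at any boundary point, and scale a supporting form $\ell_0$ there so that $\ell_0>1$ on the compact set $\cl\cap\{|x|=1\}$. The function $\varphi(x)=\ell_0(x)-|x|^2$ is positive on this set and vanishes at $0$. So its minimum on $\cl\cap\{|x|\le1\}$ is attained at a point $p$ with $|p|<1$, and $p\in\partial\Omega$ because $\varphi$ is strictly concave. With $\ell=\ell_0-2\langle p,\cdot\,\rangle$ we have
$$0\le\varphi(x)-\varphi(p)=\ell(x-p)-|x-p|^2$$
for $x\in\cl$ near $p$. By convexity of $\cl$, this also shows that $\ell$ is a supporting form at $p$.
$\qquad\square$

\begin{proposition}\label{graph}
There are affine coordinates $(y,z)\in\R^{n-1}\times\R$ in which
$$C=\{0\}\times[0,\infty),\qquad \Omega=\{(y,z)\,|\,z>f(y)\},$$
where $f:\R^{n-1}\to\R$ is continuous, $f(0)=0$, and $f(y)>0$ for $y\ne0$. Moreover, for some sequence of positive numbers $s_j\to0$,
\begin{equation}\label{rescale}
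s_j^2f(y/s_j)\to f(y)\quad\text{uniformly on compact sets.}
\end{equation}
\end{proposition}
{\bf Proof. }
Put the origin at the fixed point of the contraction $\gamma$ of Corollary \ref{contr}, so that $\gamma$ is linear. Choose a supporting form $\ell$ at $0$ and $v\in C$ with $\ell(v)=1$. The uniqueness in Lemma \ref{touch} gives $\ell\circ\gamma=\lambda\ell$ with $\lambda>0$, and $\lambda<1$ since $\gamma^k\to0$.

Set $T=\gamma/\sqrt\lambda$. For fixed $x$ and large $k$, we apply Lemma \ref{touch} to $\gamma^kx$ and divide by $\lambda^k$. This gives
\begin{equation}\label{bounds}
|T^kx|^2\le c\,\ell(x)\ \text{ if }x\in\cl,\qquad
\ell(x)\le c\,|T^kx|^2\ \text{ if }x\in\partial\Omega,
\end{equation}
with $c$ independent of $x$. Since $\Omega$ contains a basis of $\R^n$, the positive powers of $T$ are bounded. Choose a convergent subsequence $T^{m_j}\to S$, so sparse that $k_j=m_{j+1}-m_j\to\infty$. Then \eqref{bounds} holds with $S$ in place of $T^k$.

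Taking $x=tu$ with $u\in C$ and $t\to\infty$ in the first inequality, we get $C\subset\ker S$. By the second, $\ker S\setminus\{0\}$ does not meet $\partial\Omega$. This set contains $v\in\Omega$ and $-v\notin\cl$, so it is disconnected. Hence $\ker S=\R v$. It follows that $C=[0,\infty)v$ and $\gamma v=\lambda v$.

Let $H=\ker\ell$, and write $(y,z)$ for $y+zv$ with $y\in H$. Each vertical line $y+\R v$ meets $\Omega$, because $\gamma^k(y+\lambda^{-k}v)=\gamma^ky+v\in\Omega$ for large $k$. Since $v\in C$ and $z>0$ on $\Omega$, we get $\Omega=\{z>f(y)\}$ for a function $f:H\to[0,\infty)$, which is convex and hence continuous. We have $f(0)=0$, and $f>0$ elsewhere because $\ell>0$ on $\cl\setminus\{0\}$. The invariance of $\Omega$ under $\gamma$ says that $f(\gamma y)=\lambda f(y)$.

Finally, $T$ and $S$ preserve $H$, and $S|_H$ is invertible since $\ker S=\R v$. Therefore
$$T^{k_j}|_H=(T^{m_{j+1}}|_H)(T^{m_j}|_H)^{-1}\to\mathrm{id}_H.$$
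With $s_j=\lambda^{k_j/2}$ we have $s_j^2f(y/s_j)=f(T^{k_j}y)$, and \eqref{rescale} follows.
$\qquad\square$

We can now prove the main theorem.

\begin{theorem}[Jo]\label{main}
Let $\Omega\subsetneq\R^n$ be a strictly convex quasi-homogeneous affine domain. Then an invertible affine map carries $\Omega$ onto
$\{x\in\R^n\,|\,x_n>x_1^2+\dots+x_{n-1}^2\}$.
\end{theorem}
{\bf Proof. }
We use the coordinates of Proposition \ref{graph}. Let $b\in\R^{n-1}$. By Proposition \ref{homo}, some $h\in G$ sends $(0,0)$ to $(b,f(b))$. Its linear part preserves the vertical half line $C$, so
$$h(y,z)=(By+b,\ \mu z+\alpha(y)),$$
where $B$ is an invertible linear map, $\mu>0$, and $\alpha$ is an affine function. Since $h$ preserves the graph of $f$,
\begin{equation}\label{funct}
f(By+b)=\mu f(y)+\alpha(y).
\end{equation}
Replace $y$ by $y/s_j$ and multiply by $s_j^2$:
$$s_j^2f\bigl((By+s_jb)/s_j\bigr)=\mu s_j^2f(y/s_j)+s_j^2\alpha(y/s_j).$$
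By \eqref{rescale}, this becomes $f(By)=\mu f(y)$ in the limit. Subtracting from \eqref{funct} gives $f(By+b)-f(By)=\alpha(y)$. Since $B$ is invertible, $f(y+b)-f(y)$ is an affine function of $y$.

This holds for every $b$, and $f(0)=0$. Hence
$$\beta(y,b)=f(y+b)-f(y)-f(b)$$
is linear in $y$, and by symmetry it is bilinear. The function $f(y)-\frac12\beta(y,y)$ is then additive and continuous, hence linear. It vanishes because $f$ has a minimum at $0$. So $f$ is a quadratic form, positive away from $0$, and a linear change of the variable $y$ makes it $|y|^2$.
$\qquad\square$

\begin{remark}
\emph{This section used quasi-homogeneity only through the existence of a contraction and the homogeneity of the boundary. Neither suffices alone: the domain $\{z>y^4\}\subset\R^2$ has a contraction, and a ball has homogeneous boundary.}
\end{remark}

\end{document}
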